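\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\X}{{\rm X}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\U}{{\rm U}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\lv}{\mathfrak l}
\newcommand{\ag}{\mathfrak a}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Hc}{\mathcal H}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\vk}{\varkappa}
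\newcommand{\ve}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\wh}{\widehat}
\newcommand{\form}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{\Large\bf Drinfeld-type and parabolic presentations of the\\ orthosymplectic Yangians over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\kk$ be a commutative ring in which $2$ is invertible. We give a presentation of the extended Yangian for $\osp_{N|2m}$ over $\kk$ in terms of the block Gauss decomposition, for arbitrary parity sequences and block sizes. Serre relations are imposed on the lowest modes only. We also show that Molev's Drinfeld-type presentation of $\Y(\osp_{N|2m})$ is valid over $\kk$ if and only if $N$ is even or $3$ is invertible. In the remaining case one new pair of relations completes it.
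\end{abstract}

\section{Introduction}

The Gauss decomposition of the generator matrix links the $R$-matrix presentation of a Yangian with the current presentation of Drinfeld~\cite{D}. This was worked out by Brundan and Kleshchev~\cite{BK} in type $A$ and by Jing, Liu and Molev~\cite{JLM} in types $B$, $C$ and $D$. For the orthosymplectic Yangian $\Y(\osp_{N|2m})$ of Arnaudon {\it et al.}~\cite{AACFR}, a Drinfeld-type presentation was found by Molev~\cite{M}, for $N\geqslant3$ and the standard parity sequence. Molev and Ragoucy~\cite{MR} treated $N=1$, and Frassek and Tsymbaliuk~\cite{FT} treated all parity sequences. All these results are over $\CC$.

In type $A$ more is known. Block decompositions give {\em parabolic} presentations \cite{BK,P}, and there are versions in positive characteristic \cite{BT,Hu}. Outside type $A$, Chang, Jing, Liu and Ma~\cite{CJLM} gave parabolic presentations for the Lie algebras of types $B$ and $C$, and Chang and Hu~\cite{CH} gave the Drinfeld presentation of the orthogonal Yangians in characteristic greater than $3$.

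Here we carry out both extensions for the orthosymplectic Yangians. The ground ring is any commutative ring $\kk$ containing $1/2$. This is the natural range for the theorem of \cite{M}, whose relations contain the coefficient $1/2$. The theorem turns out to need a correction in characteristic $3$.

Let $N\geqslant3$, $m\geqslant1$ and $n=m+\lfloor N/2\rfloor$. Take orthogonal vectors $\ve_1,\dots,\ve_n$ with $(\ve_i,\ve_i)=-1$ for $i\leqslant m$ and $(\ve_i,\ve_i)=1$ for $i>m$. The standard simple roots are $\al_i=\ve_i-\ve_{i+1}$ for $i<n$, with $\al_n=\ve_n$ for odd $N$ and $\al_n=\ve_{n-1}+\ve_n$ for even $N$. Put $b_{ij}=(\al_i,\al_j)/2$. For $i\ne j$ put $d_{ij}=1$ if $b_{ij}=0$, put $d_{n,n-1}=3$ if $N$ is odd, and put $d_{ij}=2$ otherwise. The Yangian over $\kk$ is defined by its $R$-matrix presentation; see Section~\ref{sec:basic}.

\begin{mthm}
{\rm(a)} The Yangian $\Y(\osp_{N|2m})$ over $\kk$ has the following presentation. The generators are $\ka_{ir}$ and $\xi^\pm_{ir}$ with $1\leqslant i\leqslant n$ and $r\geqslant0$, of which only the $\xi^\pm_{mr}$ are odd. The relations are
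\begin{gather}
[\ka_{ir},\ka_{js}]=0,\qquad [\xi^+_{ir},\xi^-_{js}]=\delta_{ij}\,\ka_{i,r+s},\qquad
[\ka_{i0},\xi^\pm_{js}]=\pm2b_{ij}\,\xi^\pm_{js},\label{D1}\\
[\ka_{i,r+1},\xi^\pm_{js}]-[\ka_{ir},\xi^\pm_{j,s+1}]=\pm b_{ij}\,(\ka_{ir}\xi^\pm_{js}+\xi^\pm_{js}\ka_{ir}),\label{D2}\\
[\xi^\pm_{i,r+1},\xi^\pm_{js}]-[\xi^\pm_{ir},\xi^\pm_{j,s+1}]=\pm b_{ij}\,(\xi^\pm_{ir}\xi^\pm_{js}+\xi^\pm_{js}\xi^\pm_{ir}),\label{D3}\\
[\xi^\pm_{m0},\xi^\pm_{m0}]=0,\qquad(\ad\xi^\pm_{i0})^{d_{ij}}\,\xi^\pm_{j0}=0\quad(i\ne j),\label{D4}\\
\big[[\xi^\pm_{m-1,0},\xi^\pm_{m0}],[\xi^\pm_{m0},\xi^\pm_{j0}]\big]=0\quad(m\geqslant2,\ j>m,\ b_{mj}\ne0),\label{D5}
\end{gather}
and, for odd $N$ only,
\begin{equation}\label{D6}
\big[y^\pm_1,[y^\pm_2,y^\pm_2]\big]=0\quad\text{if } N=3,\qquad
\big[y^\pm_1,[y^\pm_2,y^\pm_3]\big]=0\quad\text{if } N\geqslant5,
\end{equation}
where $y^\pm_1=\xi^\pm_{n0}$, $y^\pm_2=[\xi^\pm_{n-1,0},y^\pm_1]$ and $y^\pm_3=[\xi^\pm_{n-2,0},y^\pm_2]$.

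{\rm(b)} Let $N$ be odd. If $3$ is invertible in $\kk$, then \eqref{D6} follows from \eqref{D4} and \eqref{D5}. Otherwise it does not follow from \eqref{D1}--\eqref{D5}, even if all relations \eqref{all} below are added.
\end{mthm}

Brackets denote super-commutators. The presentation in \cite{M} consists of \eqref{D1}--\eqref{D3} and the infinite families
\begin{equation}\label{all}
\begin{gathered}
{}[\xi^\pm_{mr},\xi^\pm_{ms}]=0,\qquad
\sum_{\sigma\in\mathfrak S_{d}}\ad\xi^\pm_{i\,r_{\sigma(1)}}\cdots\ad\xi^\pm_{i\,r_{\sigma(d)}}\,\xi^\pm_{js}=0\quad(d=d_{ij}),\\
\big[[\xi^\pm_{m-1,r},\xi^\pm_{m0}],[\xi^\pm_{m0},\xi^\pm_{js}]\big]=0,
\end{gathered}
\end{equation}
with $i,j$ as in \eqref{D4} and \eqref{D5}. They imply \eqref{D4} and \eqref{D5} when all $d_{ij}!$ are invertible. Hence {\em the presentation of \cite{M} is valid over $\kk$ if and only if $N$ is even or $3$ is invertible in $\kk$}.

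Our second result, Theorem~\ref{thm:par}, removes the restrictions on $N$, $m$ and the parity sequence, and allows blocks of any size. It is a parabolic presentation of the extended Yangian $\X(\osp_{N|2m})$ over $\kk$, again with Serre relations in the lowest modes only. It applies whenever $N+2m\geqslant4$, so it includes the types $B$, $C$ and $D$. The two algebras with $N+2m=3$ are covered by Remark~\ref{rem:three}.

We use three known results over $\CC$: the Poincar\'e--Birkhoff--Witt theorem, the embedding theorem, and, for the Main Theorem, the validity of the relations of \cite{M}. We derive the parabolic relations by commuting with the lowest modes, as in \cite[Lemma~4.3]{M}, and then with elements that shift the modes. Such elements go back to Levendorski\u\i~\cite{L}, as does the reduction of Serre relations to the lowest modes in characteristic zero; see also \cite{GNW,Ma}. Completeness of the relations is proved in the associated graded algebra, following \cite{BK}. Most of the work lies in a presentation of the current superalgebra over $\kk$ (Proposition~\ref{prop:lie}). Extra relations like \eqref{D6} are known for Lie superalgebras in characteristic $3$ \cite{BGLL} and for Nichols algebras at cube roots of unity \cite{An}. Their necessity in the Yangian needs a separate proof, because the relations of a filtered algebra may imply more than their leading terms do.

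\section{Basic properties of the orthosymplectic Yangian}\label{sec:basic}

Until Section~\ref{sec:proof}, $N$ and $m$ are any nonnegative integers with $N+2m\geqslant3$. Let $V$ be a free $\kk$-supermodule of rank $N|2m$ with a homogeneous basis $e_1,\dots,e_{N+2m}$, and put $i'=N+2m+1-i$. We equip $V$ with an even supersymmetric form such that $\form{e_i}{e_j}=0$ for $j\ne i'$ and $\form{e_i}{e_{i'}}=1$ for $i\leqslant i'$. The order of the parities is otherwise arbitrary. It is {\em standard} if $e_1,\dots,e_m$ are odd. Let $x^t$ be the adjoint of $x\in\End V$, and let $\g=\osp(V)=\{x\mid x^t=-x\}$.

A matrix over a superalgebra $\Ac$ is an element of $\End V\ot\Ac$. The transposition $t$ and the supertrace act on the first factor. We write $A^\flat=A-A^t$. Let $P$ be the super-permutation of $V\ot V$, and put $Q=(t\ot1)P$ and $\Omega=P-Q$. The operator $Q$ factors through the form $V\ot V\to\kk$. With $A^{[1]}=A\ot1$ and $A^{[2]}=1\ot A$, we have
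\begin{equation}\label{PQ}
\begin{gathered}
A^{[1]}Q=(A^t)^{[2]}Q,\qquad QA^{[1]}Q=(\str A)\,Q,\\
\str_1(A^{[1]}P)=\str_1(PA^{[1]})=A,\qquad \str_1(A^{[1]}Q)=\str_1(QA^{[1]})=A^t,
\end{gathered}
\end{equation}
where $\str_1$ is the supertrace over the first copy of $\End V$.

The {\em extended Yangian} $\X=\X(\osp_{N|2m})$ is generated over $\kk$ by the entries of the coefficients of an even matrix $T(u)=1+\sum_{r\geqslant1}T^{(r)}u^{-r}$, subject to
\begin{equation}\label{RTT}
R(u-v)\,T^{[1]}(u)\,T^{[2]}(v)=T^{[2]}(v)\,T^{[1]}(u)\,R(u-v),\qquad R(u)=1-\frac Pu+\frac Q{u-\vk}.
\end{equation}
Here $\vk=N/2-m-1$, and $R(u-v)$ is expanded in powers of $u^{-1}$.

The series $PT^{[1]}(u)T^{[2]}(v)-T^{[2]}(v)T^{[1]}(u)P$ is divisible by $u-v$. So we may multiply \eqref{RTT} by $u-v-\vk$ and put $v=u-\vk$. This gives $QT^{[1]}(u)T^{[2]}(u-\vk)=T^{[2]}(u-\vk)T^{[1]}(u)Q$. Both sides must be a scalar series times $Q$, whence
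\begin{equation}\label{cu}
T(u-\vk)\,T^t(u)=c(u)\,1,\qquad c(u)=1+\sum_{r\geqslant1}c^{(r)}u^{-r}.
\end{equation}
This argument works for $V$ of any positive rank. The {\em Yangian} $\Y=\Y(\osp_{N|2m})$ is the quotient of $\X$ by the relation $c(u)=1$. Both algebras are filtered by $\deg T^{(r)}=r-1$.

\begin{prop}\label{prop:pbw}
The assignments $xz^r\mapsto-\frac12\str(xT^{(r+1)})$ and $\zeta_r\mapsto c^{(r+1)}$ define isomorphisms
\[
\U(\g[z])\ot\kk[\zeta_0,\zeta_1,\dots]\cong\gr\X,\qquad \U(\g[z])\cong\gr\Y.
\]
These algebras have bases of ordered monomials in which odd factors are not repeated. The elements $c^{(r)}$ are central.
\end{prop}

\begin{proof}
For $\kk=\CC$ this is the Poincar\'e--Birkhoff--Witt theorem; see \cite{AACFR}, \cite{K} and \cite[Sec.~3]{FT}. Over any $\kk$, relations \eqref{RTT} and \eqref{cu} give, modulo terms of lower degree,
\[
\big[T^{(r)[1]},T^{(s)[2]}\big]\equiv\big[\Omega,T^{(r+s-1)[2]}\big],\qquad T^{(r)}+(T^{(r)})^t\equiv c^{(r)}.
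\]
Since $(t\ot1)\Omega=-\Omega$, the first map is a well-defined epimorphism, and the ordered monomials span $\X$. For $\kk=\ZZ[1/2]$ they are linearly independent, because they are so over $\CC$. Thus the algebra over $\ZZ[1/2]$ is free and embeds in the complex one. All assertions follow by extension of scalars.
\end{proof}

In particular, an identity in $\X$ or $\Y$ with coefficients in $\ZZ[1/2]$ holds over $\kk$ if it holds over $\CC$.

Put $\tau=T^{(1)}$. The coefficients of $u^{-1}$ and $u^{-2}$ in \eqref{RTT} are
\begin{gather}
\big[\tau^{[1]}-\Omega,T^{[2]}(v)\big]=0,\label{first}\\
\big[T^{(2)[1]},T^{[2]}(v)\big]=\big[v\Omega-\vk Q,T^{[2]}(v)\big]+\Omega\,\tau^{[1]}T^{[2]}(v)-T^{[2]}(v)\,\tau^{[1]}\Omega.\label{second}
\end{gather}
For $x\in\g$ set $x_0=-\frac12\str(x\tau)$. By \eqref{first},
\begin{equation}\label{adj}
[x_0,T(u)]=T(u)\,x-x\,T(u),
\end{equation}
and $x\mapsto x_0$ is a homomorphism of Lie superalgebras.

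\section{Gaussian generators}\label{sec:gauss}

Split the basis into $\ell\geqslant2$ nonempty consecutive segments, so that $V=V_1\oplus\dots\oplus V_\ell$ and $V_a$ is dual to $V_a^*:=V_{\ell+1-a}$. Put $p=\lfloor\ell/2\rfloor$. If $\ell=2p$, we assume that $V_p$ does not have rank $1|0$. No parabolic subalgebra is lost by this assumption, since in that case $V_p$ and $V_{p+1}$ can be merged without changing it.

Let $\pi_a$ be the projection onto $V_a$, write $A_{ab}=\pi_aA\pi_b$, and put $\vk_a=\vk-\str(\pi_1+\dots+\pi_a)$. Let $\lv$ be the block diagonal part of $\g$. For $1\leqslant a\leqslant p$ put
\[
\g_a^+=\{(A_{a,a+1})^\flat\mid A\in\End V\},\qquad \g_a^-=\{(A_{a+1,a})^\flat\mid A\in\End V\}.
\]
There is a unique factorization $T(u)=F(u)H(u)E(u)$ with $F(u)$ block lower unitriangular, $H(u)$ block diagonal and $E(u)$ block upper unitriangular. Put $H_a(u)=H_{aa}(u)$ and, for $a\leqslant p$,
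\[
E_a(u)=E_{a,a+1}(u)=\sum_{r\geqslant0}E_{a;r}\,u^{-r-1},\qquad F_a(u)=F_{a+1,a}(u)=\sum_{r\geqslant0}F_{a;r}\,u^{-r-1}.
\]

\begin{prop}\label{prop:levi}
The following relations hold in $\X$.
\begin{enumerate}
\item[\rm(i)] For $a\leqslant p$ the matrix $H_a(u)$ satisfies the $RTT$ relation on $V_a$ with the $R$-matrix $1-P/u$. The entries of $H_a(u)$ and $H_b(v)$ super-commute for $a<b\leqslant p$.
\item[\rm(ii)] If $\ell=2p+1$, then $H_{p+1}(u)$ satisfies \eqref{RTT} for the space $V_{p+1}$, with $\vk_p$ in place of $\vk$. Its entries super-commute with those of $H_1(v),\dots,H_p(v)$.
\item[\rm(iii)] If $\ell=2p$, then $H_{p+1}(u)H_p^t(u+\vk_{p-1})$ is $\pi_{p+1}$ times a scalar series. This series commutes with the entries of $H_1(v),\dots,H_p(v)$ and has pairwise commuting coefficients.
\end{enumerate}
\end{prop}

\begin{proof}
We may take $\kk=\CC$. For $0\leqslant a<\ell/2$ let $S_a(u)$ be the product of the submatrices of $F(u)$, $H(u)$, $E(u)$ on $V_{a+1}\oplus\dots\oplus V_{\ell-a}$. The embedding theorem states that $S_a(u)$ satisfies \eqref{RTT} for this space, with the constant $\vk_a$, and that its entries super-commute with those of $T_{bc}(v)$ for $b,c\leqslant a$. See \cite[Sec.~3]{M} for the standard order and \cite[Sec.~3]{FT} in general; another proof is in \cite{HT}. (When the space has rank $1|0$ or $2|0$, the matrix $S_a(u)$ is diagonal, and the assertion is contained in the relations of \cite[Sec.~6]{FT}.)

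Now $H_{a+1}(u)$ is the first diagonal block of $S_a(u)$, and $Q$ vanishes on $V_{a+1}\ot V_{a+1}$ for $a<p$. This gives (i) and (ii). By \eqref{cu}, the matrix $S_{p-1}^t(u+\vk_{p-1})$ is $S_{p-1}(u)^{-1}$ times a series central in the algebra generated by $S_{p-1}$. Comparing the last diagonal blocks gives (iii).
\end{proof}

We shall repeatedly use the following observation. If $\delta=[y,\,\cdot\,]$ for some $y\in\X$, then
\[
F^{-1}(\delta T)E^{-1}=F^{-1}(\delta F)H+\delta H+H(\delta E)E^{-1}.
\]
Hence $(\delta F,\delta H,\delta E)$ is the only triple of strictly lower, diagonal and strictly upper block matrices satisfying $\delta T=(\delta F)HE+F(\delta H)E+FH(\delta E)$.

\begin{lem}\label{lem:shift}
There are even elements $\eta_1,\dots,\eta_p\in\X$ which commute with $H(u)$ and satisfy
\begin{gather}
[\eta_a,E_{b;r}]=\delta_{ab}E_{b;r+1},\qquad[\eta_a,F_{b;r}]=-\delta_{ab}F_{b;r+1},\label{sh1}\\
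[\eta_a-\eta_{a+1},\tau_{a,a+2}]=E_{a;0}E_{a+1;0},\qquad[\eta_{a+1}-\eta_a,\tau_{a+2,a}]=F_{a+1;0}F_{a;0}.\label{sh2}
\end{gather}
If $a\leqslant p$ and $2a\ne\ell$, then
\begin{equation}\label{mirror}
E_{\ell-a,\ell-a+1}(u)=-E_a^t(u+\vk_a),\qquad F_{\ell-a+1,\ell-a}(u)=-F_a^t(u+\vk_a).
\end{equation}
If $\ell=2p$, then $E_p^t(u)=-E_p(u)$ and $F_p^t(u)=-F_p(u)$.
\end{lem}

\begin{proof}
Fix $a$ and put $\pi=\pi_1+\dots+\pi_a$, $d=\str\pi$ and $A=\pi\tau\pi$. Note that $\pi\pi^t=0$. Multiplying \eqref{second} by $\pi^{[1]}$ and applying $\str_1$ gives, with $T=T(u)$,
\[
[\str(\pi T^{(2)}),T]=[u\pi^\flat-\vk\pi^t,T]+(\tau\pi)^\flat\, T-T\,(\pi\tau)^\flat.
\]
By \eqref{first}, the matrix $Z=\pi^{[1]}(\tau^{[1]}-\Omega)\pi^{[1]}$ commutes with $T^{[2]}$. Therefore $T$ commutes with the two matrices
\[
\str_1Z=\str A-\pi^\flat,\qquad\str_1Z^2=\str A^2-2A^\flat+d(\pi+\pi^t),
\]
which are computed by \eqref{PQ}. So $\eta=\str\big(\pi T^{(2)}-\frac12A^2-\frac d2A\big)$ satisfies
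\begin{equation}\label{toda}
[\eta,T]=(\Lambda+\tau_-)\,T-T\,(\Lambda+\tau_+),
\end{equation}
where
\[
\Lambda=u\pi-(u+\vk_a)\pi^t,\qquad\tau_+=\big(\pi\tau(1-\pi)\big)^\flat,\qquad\tau_-=\big((1-\pi)\tau\pi\big)^\flat.
\]
If $2a\ne\ell$, put $\eta_a=\eta$. If $2a=\ell$, put $\eta_a=\frac12\eta+\frac14\str A$. In the latter case $\pi+\pi^t=1$ and $\vk_a=-1$. Since $\tau+\tau^t$ is scalar, $\eta_a$ then satisfies \eqref{toda} with
\begin{equation}\label{simple}
\Lambda=u\pi,\qquad\tau_+=\pi\tau(1-\pi),\qquad\tau_-=(1-\pi)\tau\pi.
\end{equation}
In both cases \eqref{simple} describes all blocks with indices at most $p+1$. The observation above yields
\[
[\eta_a,H]=0,\qquad[\eta_a,E]=[\Lambda,E]-E\tau_+,\qquad[\eta_a,F]=[\Lambda,F]+\tau_-F.
\]
The blocks at distance one from the diagonal give \eqref{sh1}. The coefficients of $u^{-1}$ in the blocks at distance two give \eqref{sh2}.

For $2a\ne\ell$, both sides of the first formula in \eqref{mirror} solve the equation $[\eta_a,G(u)]=(u+\vk_a)G(u)+E_{a;0}^t$, which determines the coefficients of $G(u)$ recursively. The second formula is proved in the same way. For $\ell=2p$ the matrices $E_{p;0}$ and $F_{p;0}$ are skew, and hence so are all $E_{p;r}$ and $F_{p;r}$, by \eqref{sh1}.
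\end{proof}

Let $\bE_a(u)=E_a(u)-E_a^t(u+\vk_a)$ if $2a\ne\ell$, and $\bE_a(u)=E_a(u)$ if $2a=\ell$. Define $\bF_a(u)$ likewise. We omit the argument $u$ in the next lemma.

\begin{lem}\label{lem:low}
For $x\in\g_a^-$ we have
\[
[x_0,H]=H[\bE_a,x],\qquad[x_0,F]=FHxH^{-1}-xF,\qquad[x_0,E_a]=E_{a,a+2}\,x-E_axE_a.
\]
For $x\in\g_a^+$ we have
\[
[x_0,H]=[\bF_a,x]H,\qquad[x_0,F_a]=F_axF_a-xF_{a+2,a}.
\]
Blocks with an index greater than $\ell$ are zero.
\end{lem}

\begin{proof}
Let $x\in\g_a^-$. By \eqref{mirror}, $[\bE_a,x]$ is the block diagonal part of $[E,x]$. Thus the matrices
\[
FHxH^{-1}-xF,\qquad H[\bE_a,x],\qquad Ex-(x+[\bE_a,x])E
\]
are strictly lower, diagonal and strictly upper. They satisfy the Leibniz rule for \eqref{adj}, so they are $[x_0,F]$, $[x_0,H]$ and $[x_0,E]$. For $x\in\g_a^+$ the corresponding triple is
\[
F(x-[\bF_a,x])-xF,\qquad[\bF_a,x]H,\qquad Ex-H^{-1}xHE.
\]
It remains to take the blocks $(a,a+1)$ and $(a+1,a)$.
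\end{proof}

\section{A presentation of the current superalgebra}\label{sec:lie}

In this section $N+2m\geqslant4$. We first define the Serre relations. A {\em type} is a bracketed word in the letters $1,\dots,p$, such as $[a,[a,b]]$. Suppose that even linear maps $x\mapsto x_0$ from the $\g_a^\pm$ to a Lie superalgebra $L$ are given. A type with letters $a_1,\dots,a_k$ defines two iterated commutator maps on $\g_{a_1}^\pm\ot\dots\ot\g_{a_k}^\pm$, where all signs are the same. One takes values in $\g$ and the other in $L$. The {\em Serre relation} of this type says that the second map vanishes on the kernel of the first.

We use the types
\begin{equation}\label{S1}
[a,b]\quad(a<b),\qquad[a,[a,b]]\quad(|a-b|=1),\qquad[a,[a-1,[a,a+1]]],
\end{equation}
and, for $(i,j)\in\Sigma=\{(1,1),(1,2),(2,2),(2,3)\}$, the types
\begin{align}
&[\omega_1,[\omega_i,\omega_j]],&&\omega_1=p,\quad\omega_{k+1}=[p-k,\omega_k],&&\text{if }\ell=2p+1,\label{S2}\\
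&[\omega_1,[\omega_i,[\omega_j,p]]],&&\omega_1=p-1,\quad\omega_{k+1}=[p-k-1,\omega_k],&&\text{if }\ell=2p.\label{S3}
\end{align}
Types containing a letter outside $\{1,\dots,p\}$ are omitted.

The map to $\g$ is nonzero only for the type $[a,a+1]$, the type $[p,[p,p-1]]$ with $\ell$ odd, and the types $[p-1,[p-1,p]]$ and $[p-1,[p-2,[p-1,p]]]$ with $\ell$ even. For every other type the relation says that all commutators of that type vanish. The relations have degree at most $7$; compare \cite{Z} for Borel subalgebras over $\CC$.

Put $\m=\lv\oplus\bigoplus_a(\g_a^+\oplus\g_a^-)$. In this section we write $x_r$ for $xz^r$.

\begin{prop}\label{prop:lie}
The Lie superalgebra $\g[z]$ is generated by the $\kk$-module $\m[z]$, subject only to the Serre relations of types \eqref{S1}--\eqref{S3} and the relations
\begin{align}
[x_r,y_s]&=[x,y]_{r+s}&&\text{for $x\in\lv$, $y\in\m$, and for $x\in\g_a^+$, $y\in\g_b^-$},\label{L1}\\
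\textstyle\sum_i[x^i_r,y^i_s]&=0&&\text{for $x^i,y^i\in\g_a^\pm$ with $\textstyle\sum_ix^iy^i=0$ in $\End V$},\label{L2}\\
[x_{r+1},y_s]&=[x_r,y_{s+1}]&&\text{for $x\in\g_a^\pm$, $y\in\g_{a+1}^\pm$}.\label{L3}
\end{align}
If $\ell$ is odd and $V_{p+1}$ has rank $2|0$, then the types \eqref{S2} may be omitted.
\end{prop}

The condition in \eqref{L2} holds automatically unless $\ell$ is odd and $a=p$.

We prepare for the proof. Formulas will be written for even vectors; for homogeneous vectors the usual signs are to be inserted. Identify $\g$ with the super exterior square $\Lambda^2V$ by letting $v\wedge w$ act as $e\mapsto v\form we-w\form ve$. Then $\g_a^+=V_a\wedge V_{a+1}^*$. Put $U_b=V_1\oplus\dots\oplus V_b$.

Give $V_a$ and $V_a^*$ the {\em weights} $\epsilon_a$ and $-\epsilon_a$ for $a\leqslant p$, and give the middle summand, if there is one, weight $0$. Then $\g_a^\pm$ has weight $\pm\beta_a$, where $\beta_a=\epsilon_a-\epsilon_{a+1}$ for $a<p$, and $\beta_p$ is $\epsilon_p$ for odd $\ell$ and $2\epsilon_p$ for even $\ell$. The word {\em root} will refer to the subalgebra $\h\subset\lv$ of diagonal matrices.

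Let $L$ be the Lie superalgebra with the stated presentation. It is graded by weights, and there is a graded epimorphism $L\to\g[z]$. By \eqref{L1}, $L=L_-+\lv[z]+L_+$, where $L_\pm$ is generated by the $\g_a^\pm[z]$. Call a weight {\em good} if the epimorphism is injective in this weight. We identify the good weight spaces of $L$ with those of $\g[z]$. Any bracket of good weight can be computed in $\g[z]$. The weights $0$ and $\pm\beta_a$ are good, and we must prove that all weights are.

\begin{lem}\label{lem:modes}
Let $\mathfrak p,\mathfrak q\subset\g$ be submodules of good weight spaces. Suppose that their weights are not proportional, or that each is spanned by a root vector and the two roots are not proportional. Then the kernel of the bracket
\[
\mathfrak p[z]\ot\mathfrak q[z]=\mathfrak p\ot\mathfrak q\ot\kk[z_1,z_2]\to L
\]
is stable under multiplication by $z_1$ and $z_2$.
\end{lem}

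\begin{proof}
The coordinates of the two weights, or roots, have a $2\times2$ minor equal to $\pm1$, $\pm2$ or $\pm4$. So there are $h,h'\in\h$ acting on $(\mathfrak p,\mathfrak q)$ by the scalars $(1,0)$ and $(0,1)$. Apply $\ad h_1$ and $\ad h'_1$.
\end{proof}

For $b\leqslant p$ let $\n_b\subset\g$ be the subalgebra generated by $\g_1^+,\dots,\g_{b-1}^+$. It acts on $U_b$ by all strictly upper triangular block matrices.

\begin{lem}\label{lem:gen}
The $\n_b$-module $U_b$ is generated by $V_b$. The module $U_b^{\ot2}$ is generated by $V_b\ot V_b$ and $V_b\ot V_{b-1}$. The module $U_b^{\ot3}$ is generated by the spaces $V_b\ot V_{b+1-i}\ot V_{b+1-j}$ with $(i,j)\in\Sigma\cup\{(2,1)\}$.
\end{lem}

\begin{proof}
The first claim is clear. If $M_0$ generates a module $M$, then $M_0\ot M'$ generates $M\ot M'$ for any module $M'$. If $M_0$ is a tensor product of spaces $V_c$ with $c\geqslant a$, then the operators $V_{a-1}\to U_{a-2}$ annihilate $M_0$. So $M_0\ot U_{a-2}$ lies in the submodule generated by $M_0\ot V_{a-1}$. Apply these two remarks to the second factor and then to the third.
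\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lie}]
Reversing the order of the summands of $V$ exchanges the two signs. So each step below, stated for positive weights, also applies to negative ones.

\smallskip
{\em Step 1.} We prove by induction on $b\leqslant p$ that the weights involving only $\beta_1,\dots,\beta_{b-1}$ are good. This is trivial for $b=1$. Assume it for $b$, and put
\[
W=V_{b+1}^*,\qquad\ag=U_{b-1}\wedge V_b^*.
\]
Then $\ag$ is an abelian ideal of $\n_b$ with complement $\n_{b-1}$. Let $M\subset L$ be the $\n_b[z]$-submodule generated by $\g_b^+[z]$. It is the sum of the weight spaces which involve only $\beta_1,\dots,\beta_b$ and contain $\beta_b$ once. By the types $[a,b]$ and Lemma~\ref{lem:modes}, $\n_{b-1}[z]$ commutes with $\g_b^+[z]$. Hence
\[
M=\bigoplus_{j\geqslant0}M_j,\qquad M_j=(\ad\ag[z])^j\,\g_b^+[z],
\]
where $j$ is the coefficient of $\beta_{b-1}$.

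The bracket $\ag[z]\ot\g_b^+[z]\to\g[z]$ is given by the contraction $V_b^*\ot\g_b^+\to W$ and the substitution $z_1=z_2=z$. The contraction is onto; for $2b=\ell$ this uses our assumption on $V_p$. The kernel of the bracket is $U_{b-1}\ot K$, where $K$ is generated over $\kk[z_1,z_2]$ by the kernel of the contraction and the multiples of $z_1-z_2$. The bracket in $L$ vanishes on $V_{b-1}\ot K$, by the type $[b-1,b]$, Lemma~\ref{lem:modes} and \eqref{L3}. It is $\n_{b-1}$-equivariant, so it vanishes on $U_{b-1}\ot K$. Thus the weights of $M_1$ are good, and $M_1=(U_{b-1}\wedge W)[z]$.

Suppose that $2b\ne\ell$. Then $M_2=0$. Indeed, by Lemmas~\ref{lem:modes} and \ref{lem:gen} it suffices that $V_{b-1}\wedge V_b^*$ commute with $V_{b-1}\wedge W$ and $V_{b-2}\wedge W$. These are the relations of types $[b-1,[b-1,b]]$ and $[b-1,[b-2,[b-1,b]]]$. So $M=(U_b\wedge W)[z]$.

If $b<p$, then also $[M,M]=0$. By Lemma~\ref{lem:gen} it suffices that $(V_b\wedge W)[z]$ commute with itself and with $(V_{b-1}\wedge W)[z]$. The first holds by \eqref{L2}, and the second by the type $[b,[b,b-1]]$ and Lemma~\ref{lem:modes}. This completes the induction.

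From now on $b=p$, and we keep the notation $W$, $\ag$, $M$ and $M_j$.

\smallskip
{\em Step 2: $\ell=2p$.} Put $U=U_{p-1}$. We know that $M_0=\Lambda^2V_p[z]$ and $M_1=(U\wedge V_p)[z]$. Consider the bracket
\[
\ag[z]\ot M_1=U\ot U\ot V_p^*\ot V_p\ot\kk[z_1,z_2]\to M_2.
\]
It factors through the pairing $V_p^*\ot V_p\to\kk$. This follows from the two lemmas and the types $[p-1,[p-1,p]]$ and $[p-1,[p-2,[p-1,p]]]$.

For $x,y\in\ag$ and $w\in\Lambda^2V_p$ we have
\begin{equation}\label{sym}
[x_r,[y_s,w_q]]=[y_s,[x_r,w_q]].
\end{equation}
The left side depends only on $r$ and $s+q$, and the right side only on $s$ and $r+q$. So both depend only on $r+s+q$, and the bracket factors through $(U\ot U)[z]$. Now take $x=a\wedge\phi$ and $y=c\wedge\psi$. The contraction $\lambda(w)$ of $w$ with $\phi$ and $\psi$ is skew in $\phi,\psi$. It takes the value $1$ for a suitable even $w$ and suitable $\phi,\psi$ of equal parity. Hence \eqref{sym} shows that the bracket factors through $\Lambda^2U[z]$. So the weights of $M_2$ are good, and $M_2=\Lambda^2U[z]$.

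The two lemmas and the types \eqref{S3} give $M_3=[\ag[z],\Lambda^2U[z]]=0$. Here the case $(i,j)=(2,1)$ is the same as $(1,2)$. Thus $M=\Lambda^2U_p[z]$.

It remains to prove $[M,M]=0$. As $M_0$ generates the $\n_p$-module $M$, we only need $[M_0,M]=0$. Relation \eqref{L2} gives $[M_0,M_0]=0$. The type $[p,[p,p-1]]$ and the two lemmas give $[M_0,M_1]=0$. With $x,y$ as above, apply $\ad x$ to $[w,[y,w']]=0$ and $\ad y$ to $[[x,w],w']=0$, and subtract. We get
\[
\lambda(w')\,[w,a\wedge c]+\lambda(w)\,[w',a\wedge c]=0.
\]
Choose $w'$ even with $\lambda(w')=1$. Taking $w=w'$ gives $[w',a\wedge c]=0$, and then $[w,a\wedge c]=0$ for all $w$. By Lemma~\ref{lem:modes}, $[M_0,M_2]=0$.

\smallskip
{\em Step 3: $\ell=2p+1$.} Put $U=U_p$. Here $W=V_{p+1}$ and $M=(U\wedge W)[z]$. The bracket $M\ot M\to L$ factors through the form $W\ot W\to\kk$. By Lemma~\ref{lem:gen} it suffices to check this on the components $V_p\ot V_p$ and $V_p\ot V_{p-1}$ of $U\ot U$. On the first it is \eqref{L2}. On the second it follows from the type $[p,[p,p-1]]$ and Lemma~\ref{lem:modes}. Thus
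\[
[(a\wedge v)_r,(c\wedge w)_s]=\form vw\,G_{rs}(a,c),\qquad G_{rs}(a,c)=-G_{sr}(c,a),
\]
for $a,c\in U$ and $v,w\in W$. By Lemma~\ref{lem:gen} and the types \eqref{S2},
\begin{equation}\label{triple}
[(a\wedge v)_0,G_{00}(b,c)]=0\qquad(a,b,c\in U,\ v\in W).
\end{equation}
If $W$ has rank $2|0$, those types are not needed. Indeed, let $v,w$ be its isotropic basis vectors, in either order. The left side of \eqref{triple} is $[a\wedge v,[b\wedge v,c\wedge w]]$. It is symmetric in $a,b$ and skew in $b,c$, so it is zero.

We claim that $G_{r+1,s}=G_{r,s+1}$. Suppose first that $W$ has rank at least $2$. Take a pair of distinct dual basis vectors $v,w\in W$ and $h\in\h\cap\osp(W)$ with $hv=v$ and $hw=-w$. Applying $\ad h_1$ to the definition of $G_{rs}$ gives $[h_1,G_{rs}]=G_{r+1,s}-G_{r,s+1}$. Exchanging $v$ and $w$ gives the same formula with the opposite sign. The claim follows.

Suppose next that $W=\kk e$. Then $U$ has rank at least $2$. Write $a_r$ for $(a\wedge e)_r$. For $\phi\in V_1^*\oplus\dots\oplus V_p^*$, Step 1 gives
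\[
[(\phi\wedge e)_1,a_0]=(a\wedge\phi)_1,\qquad[(a\wedge\phi)_1,b_0]=\form\phi b\,a_1.
\]
Applying $\ad(\phi\wedge e)_1$ to $[a_0,[b_0,c_0]]=0$, we obtain
\[
\form\phi b\big([a_1,c_0]-[a_0,c_1]\big)=\form\phi c\big([a_1,b_0]-[a_0,b_1]\big).
\]
For a basis vector $c$ choose $b$ and $\phi$ with $\form\phi b=1$ and $\form\phi c=0$. This gives $G_{10}=G_{01}$. Lemma~\ref{lem:modes} now proves the claim on pairs $(a,c)$ of distinct basis vectors. The pair $(a,a)$ is obtained from $(a,c)$ by applying the matrix unit of $\gl(U)$ which sends $c$ to $a$.

By the claim, the weights of $[M,M]$ are good, and $[M,M]=\Lambda^2U[z]$. It remains to prove that $[(a\wedge v)_r,(b\wedge c)_s]=0$ for basis vectors $a,b,c\in U$ and $v\in W$. This follows from \eqref{triple} and Lemma~\ref{lem:modes}, unless $a=b=c$ and $v$ is the middle basis vector of $V$. In that case $U$ has another basis vector $\tilde a$, or $W$ has another basis vector $\tilde v$, because $N+2m\geqslant4$. We can obtain $a\wedge v$ from $\tilde a\wedge v$ or $a\wedge\tilde v$ by applying an element of $\gl(U)$ or $\osp(W)$ which annihilates $a$. So this case follows from the others.
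\end{proof}

\section{Parabolic presentations of the extended Yangian}\label{sec:par}

It is convenient to label the entries of $E_a(u)$ and $F_a(u)$ by elements of $\g_a^\mp$. Let $\nu_a=1/2$ if $2a=\ell$, and $\nu_a=1$ otherwise. Put
\[
x(u)=\sum_{r\geqslant0}x_r\,u^{-r-1}=
\begin{cases}-\nu_a\str\big(xE_a(u)\big)&\text{for }x\in\g_a^-,\\[0.2em]
-\nu_a\str\big(xF_a(u)\big)&\text{for }x\in\g_a^+.\end{cases}
\]
Since $\tau+\tau^t$ is scalar, $x_0$ has the same meaning as in \eqref{adj}. Put $\Delta E_a=E_a(u)-E_a(v)$ and
\[
E_a(u,v)=-\frac{\Delta E_a}{u-v}=\sum_{r,s\geqslant0}E_{a;r+s}\,u^{-r-1}v^{-s-1},\qquad
\bE_a(u,v)=E_a(u,v)-E_a^t(u+\vk_a,v),
\]
where the last term is omitted if $2a=\ell$. We use the same notation for $F_a$.

\begin{thm}\label{thm:par}
Let $N+2m\geqslant4$. Take any parity sequence and any decomposition of $V$ as in Section~\ref{sec:gauss}. The extended Yangian $\X(\osp_{N|2m})$ over $\kk$ is generated by the coefficients of the entries of $H_1(u),\dots,H_{p+1}(u)$ and of $E_a(u)$, $F_a(u)$ with $1\leqslant a\leqslant p$, where $E_p(u)$ and $F_p(u)$ are skew if $\ell=2p$. The following relations are defining.

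First, the relations of Proposition~\ref{prop:levi} hold. Second,
\begin{align}
[x(v),H_b(u)]&=H_b(u)\,[\bE_a(u,v),x]&&(x\in\g_a^-),\label{P1}\\
[x(v),H_b(u)]&=[\bF_a(u,v),x]\,H_b(u)&&(x\in\g_a^+),\label{P2}\\
[x(v),F_b(u)]&=\delta_{ab}\,\frac{H_{a+1}(v)\,x\,H_a(v)^{-1}-H_{a+1}(u)\,x\,H_a(u)^{-1}}{u-v}&&(x\in\g_a^-).\label{P3}
\end{align}
Third, whenever $\sum_ix^iy^i=0$ in $\End V$,
\begin{equation}\label{P4}
\sum_i[x^i(u),y^i(v)]=\frac{\nu_a}{u-v}\sum_i
\begin{cases}\phantom-\str(x^i\,\Delta E_a\,y^i\,\Delta E_a)&(x^i,y^i\in\g_a^-),\\[0.2em]
-\str(x^i\,\Delta F_a\,y^i\,\Delta F_a)&(x^i,y^i\in\g_a^+).\end{cases}
\end{equation}
Fourth,
\begin{equation}\label{P5}
[x_{r+1},y_s]-[x_r,y_{s+1}]=
\begin{cases}-\str\big([x,y]\,E_{a;r}E_{a+1;s}\big)&(x\in\g_a^-,\ y\in\g_{a+1}^-),\\[0.2em]
-\str\big([x,y]\,F_{a+1;s}F_{a;r}\big)&(x\in\g_a^+,\ y\in\g_{a+1}^+).\end{cases}
\end{equation}
Finally, the lowest modes $x_0$ satisfy the Serre relations of types \eqref{S1}--\eqref{S3}.
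\end{thm}

\begin{proof}
We first verify the relations in $\X$. The Serre relations hold because $x\mapsto x_0$ is a homomorphism. To get \eqref{P1} and \eqref{P2}, apply $\sum_rv^{-r-1}(\pm\ad\eta_a)^r$ to the formulas for $[x_0,H]$ in Lemma~\ref{lem:low}.

For $x\in\g_a^-$ the same lemma gives
\[
[x_0,F_b(u)]=\delta_{ab}\big(H_{a+1}(u)\,x\,H_a(u)^{-1}-\pi_{a+1}x\pi_a\big).
\]
The right side commutes with $\eta_a$. By \eqref{sh1} and induction on $r$, we get $[x_r,F_{b;s}]=\delta_{ab}[x_0,F_{a;r+s}]$. This is \eqref{P3}.

For $x\in\g_a^-$ and $y\in\g_{a+1}^-$ we have $[x_0,y_0]=-\str([x,y]\,\tau_{a,a+2})$. Applying $\ad(\eta_a-\eta_{a+1})$ and using \eqref{sh2} gives \eqref{P5} for $r=s=0$. Then apply $(\ad\eta_a)^r(\ad\eta_{a+1})^s$. The other sign is treated in the same way.

For $x,y\in\g_a^-$, Lemma~\ref{lem:low} gives
\[
[x(u),y_0]=\nu_a\str\big(x\,[y_0,E_a(u)]\big)=\nu_a\str\big((xy)^tE_{a,a+2}(u)\big)-\nu_a\str\big(xE_a(u)\,yE_a(u)\big).
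\]
So the two sides of \eqref{P4} have the same coefficient of $v^{-1}$. It now suffices to show that each side $\Phi=\sum_{r,s\geqslant0}\Phi_{rs}u^{-r-1}v^{-s-1}$ satisfies
\[
[\eta_a,\Phi_{rs}]=\Phi_{r+1,s}+\Phi_{r,s+1}.
\]
For the left side this is \eqref{sh1}. For the right side, the formula $[\eta_a,\Delta E_a]=uE_a(u)-vE_a(v)$ gives
\[
[\eta_a,\Phi]=(u+v)\Phi+B(u)-B(v),\qquad B(u)=\nu_a\sum_i\str\big(x^iE_a(u)\,y^iE_a(u)\big).
\]
The terms $B(u)$ and $B(v)$ contain no monomials $u^{-r-1}v^{-s-1}$, as required. For $\g_a^+$ use the formula for $[y_0,F_a]$, and replace $\eta_a$ by $-\eta_a$.

Let $\wh\X$ be the algebra with the stated presentation. Filter it by giving the coefficient of $u^{-r-1}$ in each generating series degree $r$. We have constructed a filtered homomorphism $\varphi:\wh\X\to\X$. The image of each generator agrees with the corresponding entry of $T^{(r+1)}$ modulo lower degrees.

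Let $M\subset\gr\wh\X$ be the span of the symbols of the generators, and let $\bar H_{a;r}$ be the symbol of the coefficient of $u^{-r-1}$ in $H_a(u)$. For odd $\ell$ the matrix $\bar H_{p+1;r}+\bar H_{p+1;r}^t$ is scalar on $V_{p+1}$, by \eqref{cu} for that space. For even $\ell$ the same holds for $\bar H_{p+1;r}+\bar H_{p;r}^t$. Consequently $M$ has a spanning set which $\gr\varphi$ maps bijectively onto a basis of $\m[z]\oplus\bigoplus_r\kk\zeta_r$. We may therefore identify $M$ with this module.

Take the leading terms of the first two groups of relations. They show that the brackets in \eqref{L1}, and the brackets of the $\zeta_r$ with $M$, lie in $M$. These brackets can therefore be computed in $\gr\X$. Thus \eqref{L1} holds in $\gr\wh\X$, and the $\zeta_r$ are central. The right sides of \eqref{P4} and \eqref{P5} have lower degree than the left sides, so \eqref{L2} and \eqref{L3} hold as well. Proposition~\ref{prop:lie} now provides an epimorphism
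\[
\U(\g[z])\ot\kk[\zeta_0,\zeta_1,\dots]\to\gr\wh\X.
\]
Its composition with $\gr\varphi$ is the isomorphism of Proposition~\ref{prop:pbw}. Hence $\gr\varphi$ is bijective, and so is $\varphi$.
\end{proof}

\begin{remark}\label{rem:three}
If $N+2m=3$, then $\ell=3$ and \eqref{P4} is empty. The theorem holds in this case after the following addition. Adjoin $E_{13}(u)$ and $F_{31}(u)$ to the generators. Impose the components of \eqref{RTT} which involve only the first row $H_1(1,E_1,E_{13})$ of $T(u)$, and likewise for the first column. Their leading terms give $[\bar t_{12}^{\,(r)},\bar t_{12}^{\,(s)}]=\pm\bar t_{13}^{\,(r+s-1)}$ and $[\bar t_{12}^{\,(r)},\bar t_{13}^{\,(s)}]=0$, with the transposed relations. If $t_{12}$ is even, skew-symmetry forces $\bar t_{13}^{\,(r)}=0$. These relations make all weights good, so they replace Proposition~\ref{prop:lie} in the proof.
\end{remark}

\section{Proof of the Main Theorem}\label{sec:proof}

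We return to $N\geqslant3$, $m\geqslant1$ and the standard order of the basis.

\subsection{Completeness of the relations}

In \cite[Sec.~7]{M} the generating series of the $\xi^+_{ir}$, $\xi^-_{ir}$ and $\ka_{ir}$ are defined from the Gauss decomposition of $T(u)$ with $1\times1$ blocks. Up to signs and shifts of $u$ by elements of $\frac12\ZZ$, they are the entries of $F(u)$ and $E(u)$ attached to $\al_i$, and ratios of two entries of $H(u)$. By the Main Theorem of \cite{M}, they satisfy \eqref{D1}--\eqref{D3} and \eqref{all} over $\CC$, hence also \eqref{D4} and \eqref{D5}. They satisfy \eqref{D6} because the $\xi^\pm_{i0}$ are root vectors of $\g$, while $2\ve_{n-1}+\ve_n$ and $\ve_{n-2}+\ve_{n-1}+\ve_n$ are not roots. These elements are defined over $\ZZ[1/2]$, so all the relations hold over $\kk$.

Let $\wh\Y$ be the algebra defined in part (a), filtered by $\deg\ka_{ir}=\deg\xi^\pm_{ir}=r$. We have a filtered homomorphism $\wh\Y\to\Y$. The symbols of $\xi^\pm_{ir}$ and $\ka_{ir}$ in $\gr\Y$ are $x_i^\pm z^r$ and $h_iz^r$, where $x_i^\pm$ spans the root space of $\pm\al_i$ and $h_i=[x_i^+,x_i^-]$. The $h_i$ form a basis of $\h$, since $\det[(\al_i,\al_j)]$ is $\pm1$ or $\pm4$.

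Apply Proposition~\ref{prop:lie} with $\ell$ odd and $V_1,\dots,V_p$ of rank one. For odd $N$ take $p=n$, so that $V_{p+1}$ has rank $1|0$. For even $N$ take $p=n-1$, so that $V_{p+1}$ has rank $2|0$. Then $\lv=\h$ and $\g_a^\pm=\kk x_a^\pm$, except that $\g_p^\pm=\kk x_{n-1}^\pm\oplus\kk x_n^\pm$ for even $N$. As in the proof of Theorem~\ref{thm:par}, it suffices to check the relations of the proposition for the symbols $\bar\ka_{ir}$ and $\bar\xi_{ir}^\pm$ in $\gr\wh\Y$. We drop the sign $\pm$.

Relations \eqref{D1} and \eqref{D2} give \eqref{L1}. By \eqref{D3}, the bracket $[\bar\xi_{ir},\bar\xi_{js}]$ depends only on $r+s$, which gives \eqref{L3}. For $i=j\ne m$ this bracket is also skew in $r,s$, so it vanishes. For $i=j=m$, and for $\{i,j\}=\{n-1,n\}$ with $N$ even, it vanishes at $r=s=0$. Applying $\h[z]$ shows that it then vanishes for all $r,s$. This proves \eqref{L2}.

The Serre relations of types $[a,b]$ and $[a,[a,b]]$ follow from \eqref{D4}. Indeed, the map to $\g$ is zero or injective, with one exception: the type $[p,[p,p-1]]$ for even $N$. There the kernel has rank $3$, and it is accounted for by the two cubic Serre relations and $[\xi_{n-1,0},\xi_{n0}]=0$.

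For the type $[a,[a-1,[a,a+1]]]$ let $x,y,w$ be lowest generators belonging to $\g_{a-1},\g_a,\g_{a+1}$. Since $[y,[y,w]]=0$, we have $[y,[x,[y,w]]]=[[y,x],[y,w]]$. For odd $y$ this vanishes by \eqref{D5}. For even $y$ it equals $\frac12(\ad y)^2[x,w]=0$.

The types \eqref{S2} are needed only for odd $N$, and they read $[y_1,[y_i,y_j]]=0$. The case $(1,1)$ is trivial because $y_1$ is even, and $(1,2)$ is part of \eqref{D4}. For $N\geqslant5$ the case $(2,2)$ is trivial because $y_2$ is even, and $(2,3)$ is \eqref{D6}. For $N=3$ the case $(2,2)$ is \eqref{D6}, and applying $\ad\xi_{n-2,0}$ to it gives twice the case $(2,3)$. This proves part (a).

\subsection{The additional relation}

Let $N$ be odd. We first show that three times \eqref{D6} follows from \eqref{D4} and \eqref{D5}. Put $x=\xi_{n-1,0}$. We have $[x,y_2]=0$ and
\begin{equation}\label{quartic}
[y_1,[y_1,y_2]]=0.
\end{equation}
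If $N=3$, applying $\ad x$ to \eqref{quartic} gives $[y_2,[y_1,y_2]]+[y_1,[y_2,y_2]]=0$. By the Jacobi identity the second term is twice the first. Hence $3[y_1,[y_2,y_2]]=0$.

If $N\geqslant5$, then also $[x,y_3]=0$, as shown above. Apply $\ad x$ and $\ad\xi_{n-2,0}$ to \eqref{quartic} in both orders. This gives
\[
[y_1,[y_2,y_3]]=[y_2,[y_3,y_1]]=[y_3,[y_1,y_2]],
\]
and the sum of the three terms is zero. The first assertion of (b) follows.

Now suppose that $3$ is not invertible. Passing to a residue field, we may assume that $\kk$ is a field of characteristic $3$. Let $\Fc^\pm$ be the free algebra on the $\xi^\pm_{ir}$, and let $\Hc$ be the polynomial algebra in the $\ka_{ir}$. Let $J^\pm\subset\Fc^\pm$ be the ideal generated by the relations \eqref{D3}--\eqref{D5} and \eqref{all}. All of them have length at most $4$.

\smallskip
{\em A representation of $\Fc^+/J^+$.} Let $q=5$ if $N=3$, and $q=6$ otherwise. Let $(i_1,\dots,i_q)$ be the first $q$ letters of the word
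\begin{equation}\label{word}
(n,\ n-1,\ n,\ n,\ n-1,\ n-2).
\end{equation}
Choose $\lambda_1,\dots,\lambda_q\in\kk$ with $\lambda_k-\lambda_{k+1}=b_{i_ki_{k+1}}$. Let $\Fc^+$ act on a space $Z$ with basis $w_0,\dots,w_q$ by
\[
\xi^+_{ir}\,w_k=\delta_{i,i_k}\,\lambda_k^r\,w_{k-1}\quad(k\geqslant1),\qquad\xi^+_{ir}\,w_0=0.
\]
A monomial acts as zero unless its sequence of first indices is a segment of the word.

Relations \eqref{D3} hold by the choice of the $\lambda_k$. Among the other generators of $J^+$, only the Serre relations with $d_{ij}=3$ contain such a segment, namely $(n,n-1,n,n)$. The terms of $[a,[b,[c,x]]]$ with $x$ in the second place are $axcb+bxca+cxba$. So the relation in \eqref{D4} and the symmetrized relations in \eqref{all} act as multiples of $3$. Hence $J^+Z=0$.

On the other hand, the monomial $\xi^+_{i_10}\cdots\xi^+_{i_q0}$ occurs in \eqref{D6} with coefficient $-2$ for $N=3$ and $1$ for $N\geqslant5$. It comes only from the term $2y_1y_2^2$, respectively $y_1y_2y_3$. So the left side of \eqref{D6} does not annihilate $w_q$. It remains to show that the generators $\ka_{ir}$ and $\xi^-_{ir}$ do not force it to vanish.

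\smallskip
{\em Elements of length at most $3$.} We claim that the multiplication maps
\begin{equation}\label{inj}
(\Fc^+/J^+)_{\leqslant3}\ot\Hc\to\Y,\qquad\Hc\ot(\Fc^-/J^-)_{\leqslant3}\to\Y
\end{equation}
are injective, where the subscript bounds the length. In $\gr(\Fc^\pm/J^\pm)$ the bracket $[\bar\xi_{ir},\bar\xi_{js}]$ depends only on $r+s$, and it vanishes unless $i$ and $j$ are distinct adjacent nodes. The Dynkin diagram is a path, so among any three indices there are two, say $i$ and $j$, which are equal or not adjacent. The triple commutators of the corresponding weight are then spanned by the elements $[\bar\xi_{ir},[\bar\xi_{js},\bar\xi_{kl}]]$. As in \eqref{sym}, these depend only on $r+s+l$. By \eqref{all} they vanish unless the weight is a root.

Thus in length at most $3$ the algebra $\gr(\Fc^\pm/J^\pm)$ is spanned by ordered monomials in elements indexed by a root and a mode. These elements map to basis root vectors of $\g[z]$. Proposition~\ref{prop:pbw} proves the claim.

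\smallskip
{\em Triangular decomposition.} Let $\Ac$ be the algebra defined by \eqref{D1} and \eqref{D2} alone. Put $\ka_i(u)=1+\sum_r\ka_{ir}u^{-r-1}$. Let $\sigma$ raise the mode of a generator by one, and put $g_{ij}=(u-\sigma+b_{ij})/(u-\sigma-b_{ij})$. The relations between the $\ka$'s and the $\xi$'s are equivalent to
\[
\ka_i(u)\,\xi^+_{jr}=(g_{ij}\xi^+_{jr})\,\ka_i(u),\qquad\xi^-_{jr}\,\ka_i(u)=\ka_i(u)\,(g_{ij}\xi^-_{jr}).
\]
Use the relations to move the $\xi^+$'s to the left and the $\xi^-$'s to the right, and to order the $\ka$'s. The overlaps containing at least two $\ka$'s are resolvable because the $g_{ij}$ commute. Both reductions of $\xi^-_{ks}\,\ka_i(u)\,\xi^+_{jr}$ give, up to the same sign,
\[
(g_{ij}\xi^+_{jr})\,\ka_i(u)\,(g_{ik}\xi^-_{ks})-\delta_{jk}\,(g_{ij}\ka_{j,r+s})\,\ka_i(u).
\]
By the diamond lemma \cite{Be}, $\Ac\cong\Fc^+\ot\Hc\ot\Fc^-$ as a vector space.

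Let $I^-\subset\Fc^-$ be the ideal generated by the homogeneous elements of length at most $4$ which vanish in $\Y$. Let $I^+\subset\Fc^+$ be generated by the homogeneous elements of length at most $4$ which vanish in $\Y$ and annihilate $Z$. Then $J^\pm\subset I^\pm$ and $I^+Z=0$.

Conjugation by $\ka_i(u)$ preserves vanishing in $\Y$. It multiplies each matrix entry of an element of $\Fc^+$ on $Z$ by a scalar series, namely a product of values of the $g_{i\,i_k}$ at $\sigma=\lambda_k$. Hence $\Hc I^+\subset I^+\Hc$. If $f$ is one of the generators of $I^+$, then $[\xi^-_{ir},f]$ lies in $\Fc^+_{\leqslant3}\Hc$ and vanishes in $\Y$. By \eqref{inj} it lies in $J^+\Hc\subset I^+\Hc$. It follows that $I^+\Hc\Fc^-$ is a two-sided ideal of $\Ac$. In the same way, so is $\Fc^+\Hc I^-$.

The sum of these two ideals contains the relations \eqref{D3}--\eqref{D5} and \eqref{all}. Its intersection with $\Fc^+$ is $I^+$, which annihilates $Z$. So it does not contain the left side of \eqref{D6}. This completes the proof of the Main Theorem.\qed

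\begin{remark}
This section also applies to $m=0$ and $N\geqslant6$. One uses \cite{JLM} in place of \cite{M} and omits the relations involving the odd node. Thus Drinfeld's presentation of $\Y(\mathfrak o_N)$ remains valid in characteristic $3$ for even $N\geqslant6$ and fails for odd $N\geqslant7$. This characteristic is excluded in \cite{CH}.
\end{remark}

\end{document}
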